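\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{The big rip survives holonomy corrections in modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holonomy corrections remove from Einstein cosmology the big rip produced by a fluid with $P=\omega\rho$ and $\omega<-1$. We prove that they fail to do so once higher-curvature terms are present, whether they are introduced in the Einstein or in the Jordan frame. In the Einstein frame, $R+\alpha R^2$ loop quantum cosmology has finite-time future singularities if and only if $8\alpha\rho_c>1$, where $\rho_c$ is the critical density. All of them are big rips, and for $\alpha\rho_c\geq 2(1-3\omega)$ almost every solution ends in one. In the Jordan frame we give a necessary and sufficient condition for a solution to be singular, valid for a wide class of functions $f(R)$. Singular solutions exist for every $\rho_c$, and they end in a new kind of big rip, whose rate depends only on $\omega$. For the value of $\alpha$ required by Starobinsky inflation and $-4/3\leq\omega<-1$, every low-energy expanding universe ends in a big rip with both prescriptions.
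\end{abstract}

{\bf Pacs numbers:} 98.80.Qc, 04.20.Dw, 04.50.Kd

\vspace{0.5cm}

\noindent{\it 1.- Introduction}---
The accelerated expansion revealed by supernovae \cite{r98,p99} may be driven by a phantom fluid, $P=\omega\rho$ with $\omega<-1$. In general relativity such a fluid leads to a big rip: the scale factor, the energy density and the curvature diverge at a finite time \cite{ckw03}. Two corrections to Einstein's equations have been much studied in this context (see the review \cite{rev23}). The holonomy corrections of loop quantum cosmology replace the rip by a regular recollapse \cite{sst06,bho13}, and more generally exclude strong singularities in the flat isotropic model \cite{s09}. An $R^2$ term with the sign needed for inflation does not remove the rip. De Haro \cite{h12} found its asymptotic form in that theory, and Carlson et al.\ \cite{c17} proved that it persists, also in the presence of conformal quantum fields.

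De Haro also questioned the derivation of the effective equations of loop quantum cosmology. He ended by leaving open what happens when higher-curvature terms and holonomy corrections act together. Two inequivalent theories of this kind have since been developed, one with the corrections introduced in the Einstein frame \cite{amz13,aho14} and the other in the Jordan frame \cite{zm11,zam13,amz13}. The global analyses closest to ours concern the vacuum. Amor\'os, de Haro and Odintsov \cite{aho14} concluded that the Einstein-frame version of $R+\alpha R^2$ gravity is non-singular for every $\alpha>0$. Chen \cite{c18} described the phase portrait of the Jordan-frame version, in which low-energy expanding solutions relax to flat space. As far as we know, the phantom problem has not been solved in either theory.

We solve it here in two respects. First, we classify all the finite-time future singularities of both theories, and find that they are big rips which attract open sets of solutions. Second, we prove that for realistic parameters the rip is the fate of every low-energy expanding universe. We use the effective Hamiltonians in the standard way, so these conclusions do not rest on the objections raised in \cite{h12}.

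We set $\hbar$, the speed of light and the reduced Planck mass equal to one.

\vspace{0.5cm}

\noindent{\it 2.- Modified gravity and holonomy corrections}---
Consider a flat FRW universe with scale factor $a$, cosmic time $t$ and Hubble parameter $H=\dot a/a$. The conservation equation gives
\begin{equation}
\rho=\rho_0a^n,\qquad n\equiv-3(1+\omega)>0,\qquad \rho_0>0,
\end{equation}
and in Einstein cosmology $H=2/(n(t_s-t))$. In modified gravity the Lagrangian is $a^3(f(R)/2-\rho)$. Assume $f_{RR}>0$, and introduce $F=f_R$ and $U(F)=FR-f$. Up to a total derivative the Lagrangian is then equivalent to
\begin{equation}\label{lag}
{\mathcal L}=-3Fa\dot a^2-3a^2\dot a\dot F-a^3\left(\tfrac12U+\rho\right),\qquad F>0 .
\end{equation}
We write $r(F)=dU/dF$, which classically equals $R$. The main example is
\begin{equation}\label{quad}
f=R+\alpha R^2,\qquad U=\frac{(F-1)^2}{4\alpha},\qquad \alpha>0 .
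\end{equation}
This is the case $\alpha<0$ in the convention of \cite{h12}, where the rip was found to have $H\sim4/(n(t_s-t))$.

To introduce holonomy corrections one chooses a frame, writes the momentum conjugate to its volume as $-2B$, and makes in the Hamiltonian the replacement
\begin{equation}
B\longrightarrow S\equiv\Lambda\sin b,\qquad b\equiv B/\Lambda,\qquad \Lambda\equiv\sqrt{\rho_c/3}.
\end{equation}
In Einstein cosmology this gives $H^2=\frac{\rho}{3}(1-\rho/\rho_c)$. For the theory (\ref{lag}) the result depends on the frame chosen \cite{amz13}. In both cases the physical metric is the Jordan one, to which the fluid is minimally coupled. We denote by $t_s$ the supremum of its cosmic time along a maximal solution, and call the solution singular if $t_s<\infty$. Starobinsky inflation corresponds to $\alpha\rho_c\sim10^{11}$ \cite{c18}.

\vspace{0.5cm}

\noindent{\it 3.- Holonomy corrections in the Einstein frame}---
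Put $u=\ln F$, $\tilde a=\sqrt F\,a$, $\tilde V=\tilde a^3$ and $d\tau=\sqrt F\,dt$. A prime denotes $d/d\tau$. The effective Hamiltonian \cite{amz13,aho14}, including the fluid, is
\begin{equation}
{\mathcal H}_E=-3\tilde VS^2+\frac{p_u^2}{3\tilde V}+\tilde V(W+\sigma),
\end{equation}
where $W=U/(2F^2)$ and $\sigma=\rho/F^2=\rho_0\tilde a^ne^{-(n+4)u/2}$. With $v=u'$ and $h=\tilde a'/\tilde a$, Hamilton's equations give $h=S\cos b$ and
\begin{gather}
v'=-3hv+\frac{n+4}{3}\,\sigma-\frac23W_u,\qquad B'=\frac n6\,\sigma-\frac34v^2,\label{E1}\\
\sigma'=\Big(nh-\frac{n+4}{2}\,v\Big)\sigma.\label{E2}
\end{gather}
The Hamiltonian constraint is
\begin{equation}\label{E3}
E\equiv\tfrac34v^2+W+\sigma=\rho_c\sin^2b .
\end{equation}
The phase space consists of the points $(u,v,b)$, $0<b<\pi$, for which (\ref{E3}) gives $\sigma>0$. The physical Hubble parameter is $H=e^{u/2}(h-v/2)$. For the model (\ref{quad}),
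\begin{equation}
W=W_0(1-y)^2,\qquad W_u=2W_0\,y(1-y),\qquad y\equiv e^{-u},\qquad W_0\equiv\frac1{8\alpha}.
\end{equation}

\begin{theorem}\label{thE}
Let $f=R+\alpha R^2$ with $\alpha>0$, and let $\omega<-1$.
\begin{enumerate}
\item[(a)] If $8\alpha\rho_c\leq1$, no solution is singular.
\item[(b)] If $8\alpha\rho_c>1$, the singular solutions form a non-empty open set. Each of them ends in a big rip,
\begin{equation}\label{ripE}
H\sim\frac{4}{n(t_s-t)},\qquad \rho\sim\frac{\rho_s}{(t_s-t)^4},
\end{equation}
where $\rho_s>0$ depends only on $n$, $\alpha$ and $\rho_c$.
\item[(c)] If $\alpha\rho_c\geq2(n+4)$, every solution with $h\geq0$ at some instant is singular. Moreover, almost every initial condition, in the sense of Lebesgue, gives a singular solution.
\end{enumerate}
\end{theorem}

\noindent{\it Proof of (a).}
Since $y'=-yv$, the vector field is smooth in the variables $(y,v,b)$, even at $y=0$. It leaves invariant the compact set $\{y\geq0,\ \sigma\geq0,\ 0\leq b\leq\pi\}$, so solutions exist for all $\tau$. We have $dt=\sqrt y\,d\tau$ and $|v|\leq2S\leq2\Lambda$. Therefore
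\begin{equation}\label{y0}
t_s<\infty\quad\Longrightarrow\quad y\to0\ \mbox{ as }\ \tau\to\infty .
\end{equation}
If $W_0\geq\rho_c$, the constraint gives $\frac34v^2\leq W_0-W\leq2W_0y$. Then $|du/dt|=|v|/\sqrt y$ is bounded, and $u$ cannot diverge at a finite $t$. \hfill$\Box$

\medskip

\noindent{\it Proof of (b).}
Now $W_0<\rho_c$, and the part of the compact set with $y=0$ is an invariant disc. Define $b_0\in(0,\pi/2)$ by $\rho_c\sin^2b_0=W_0$, and put $h_0=\Lambda\sin b_0\cos b_0$. Let $Z$ be the equilibrium $(y,v,b)=(0,0,\pi-b_0)$, where $h=-h_0$. We will use the symmetry $(\tau,v,b)\mapsto(-\tau,-v,\pi-b)$ of the equations.

{\it Step 1. A solution with $\sigma>0$, $\sigma\to0$ and $y\to0$ converges to $Z$.}
By (\ref{E3}), the distance from $b$ to $[b_0,\pi-b_0]$ tends to zero, and $B'=-(\rho_c\sin^2b-W_0)+o(1)$. On each compact subset of $(b_0,\pi-b_0)$, $b'$ is thus eventually bounded above by a negative constant. Hence $b$ converges to one of the two endpoints, and $v\to0$. If $b\to b_0$, then $\sigma'/\sigma\to nh_0>0$, which contradicts $\sigma\to0$.

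{\it Step 2. Equilibria inside the disc.}
At an equilibrium with $y=0$ and $\sigma>0$, equations (\ref{E1}) and (\ref{E2}) are equivalent to
\begin{equation}\label{Q}
v=\frac{2nh}{n+4},\qquad\sigma=\frac{9v^2}{2n}.
\end{equation}
The constraint becomes
\begin{equation}\label{EQ}
E-qE\Big(1-\frac E{\rho_c}\Big)=W_0,\qquad q\equiv\frac{n(n+6)}{(n+4)^2}<1 .
\end{equation}
On $[0,\rho_c]$ the left side increases strictly from $0$ to $\rho_c$. So there are exactly two such equilibria: a point $Q$ with $v,h>0$, and its mirror image $\bar Q$. At $Q$ the Jacobian of $(B',v')$ with respect to $(B,v)$ is
\begin{equation}
\begin{pmatrix}nh&-\frac14(n+6)v\\ 2(n+4)h-3v\cos2b&-(n+3)h\end{pmatrix}.
\end{equation}
Its trace is $-3h<0$ and its determinant is $3nh^2(1-q\cos2b)>0$. The eigenvalue transverse to the disc is $-v<0$. Thus $Q$ is a sink of the three-dimensional system, and $\bar Q$ is a source.

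{\it Step 3. Every orbit in the disc with $\sigma>0$ and $v\geq0$ converges to $Q$.}
On the disc, $v'>0$ when $v=0$ and $\sigma>0$. The orbit therefore enters the simply connected region $\{\sigma>0,\ v>0\}$ and stays there. It cannot converge to $Z$, because near $Z$ one has $v'\geq3|h|v>0$. By Step 1, $\sigma$ does not tend to zero along any orbit of this region.

The planar field $X=(B',v')$ has divergence $(n-3)h-\frac12(n+4)v$. Using (\ref{E2}),
\begin{equation}
\mathrm{div}\big(\sigma^{3/n-1}X\big)=-\frac{3(n+4)}{2n}\,v\,\sigma^{3/n-1}<0,
\end{equation}
so by Dulac's criterion the region contains no periodic orbit. The forward limit set of our orbit contains a point with $\sigma>0$ and $v\geq0$. The disc has finitely many equilibria, so by the Poincar\'e--Bendixson theorem \cite{perko} the orbit of that point converges to an equilibrium. Since $\sigma\not\to0$ along it, this equilibrium is $Q$. Hence the limit set contains the sink $Q$, which proves the claim. By symmetry, orbits in the disc with $\sigma>0$ and $v\leq0$ converge to $\bar Q$ in the past.

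{\it Step 4. A physical solution with $y\to0$ converges to $Q$ or to $Z$.}
Its forward limit set is a closed invariant subset of the disc, and cannot contain the source $\bar Q$. If it contains a point with $\sigma>0$, then by Step 3 it contains $Q$, and the solution converges to $Q$. Otherwise $\sigma\to0$, and Step 1 applies.

{\it Step 5. The cosmic time.}
Suppose that the solution converges to $Z$. Then $(\ln(\sigma/y))'\to-nh_0$, so $\sigma=O(y)$, and (\ref{E1}) gives $(\tilde Vv)'=\tilde V\,O(y)$. Since $\tilde Vv\to0$ and $(\ln(\tilde Vy))'\to-3h_0$, integration from $\tau$ to $\infty$ gives $v=O(y)$. Thus $F'=v/y$ is bounded, $F=O(\tau)$, and $\int F^{-1/2}d\tau$ diverges. The solution is not singular.

Suppose instead that it converges to $Q$, and let $v_Q$ be the value of $v$ there. Then $y$ decays exponentially, $t_s$ is finite, and $t_s-t\sim2\sqrt y/v_Q$ by l'H\^opital's rule. Inserting this and (\ref{Q}) into $H=(h-v/2)/\sqrt y$ and $\rho=\sigma/y^2$ gives (\ref{ripE}), with $\rho_s=72/(nv_Q^2)$. By (\ref{y0}), the singular solutions are exactly those in the basin of $Q$, whose part with $y>0$ is open and non-empty. \hfill$\Box$

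\medskip

\noindent{\it Proof of (c).}
Define
\begin{equation}
J=B-\frac k2\,v,\qquad k=\frac{n+3}{n+4}.
\end{equation}
Since $|v|\leq2S$, we have $b-\sin b\leq J/\Lambda\leq b+\sin b$. From (\ref{E1}) and (\ref{E3}),
\begin{equation}
J'=-\frac38v^2+\frac32khv-\frac E2+\frac W2+\frac k3W_u .
\end{equation}
The first two terms add up to at most $\frac32k^2h^2\leq\frac12k^2E$. Because $k\geq3/4$, the last two add up to at most $\frac k3(2W+W_u)=\frac{2k}3W_0(1-y)\leq\frac{2k}3W_0$. Using also $1-k^2\geq2k/(n+4)$, we obtain
\begin{equation}\label{Jineq}
J'\leq-\frac k{n+4}\Big(E-\frac{n+4}{12\alpha}\Big)\leq-\frac k{n+4}\Big(E-\frac{\rho_c}{24}\Big).
\end{equation}
If $\frac12\leq J/\Lambda\leq\pi-\frac12$, then $\frac14\leq b\leq\pi-\frac14$ and $E>\rho_c/17$. In this band $J$ decreases at a rate bounded away from zero. Consequently, a solution with $J/\Lambda\leq\pi-\frac12$ at some instant eventually satisfies $J/\Lambda\leq\frac12$ forever. This covers all solutions with $h\geq0$ at some instant, because for them $J/\Lambda\leq\frac\pi2+1<\pi-\frac12$.

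When $J/\Lambda\leq\frac12$ we have $b-\sin b\leq\frac12<\frac\pi2-1$. So $b$ is bounded away from $\pi/2$ from below, and for some $\kappa>0$
\begin{equation}\label{hlow}
h\geq\kappa\sqrt E\geq\kappa\max\Big(\sqrt\sigma,\ \sqrt W,\ \tfrac{\sqrt3}2|v|\Big).
\end{equation}
If the increasing function $\tilde a$ were bounded, then $\int|v|\,d\tau$ and hence $u$ would be bounded. Then $\sigma$ and $h$ would be bounded below by positive constants, a contradiction. So $\tilde a\to\infty$, and $\sigma\leq\rho_c$ forces $y\to0$. Since $h>0$, Step 4 shows that the solution converges to $Q$.

It remains to prove that the set ${\mathcal C}$ of data with $J/\Lambda>\pi-\frac12$ for all $\tau\geq0$ has measure zero. This set is forward invariant, and $h<0$ on it. Those of its solutions with $y\to0$ converge to $Z$, where the eigenvalues are $0$, $-nh_0$ and $3h_0$. By the centre-stable manifold theorem \cite{shub}, they eventually lie on a fixed two-dimensional $C^1$ surface. They therefore form a null set.

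Each of the other solutions in ${\mathcal C}$ satisfies $u\leq j$ at infinitely many positive integer times, for some integer $j$. The three-dimensional field has divergence $(n-3)h-\frac12(n+4)v=-(\ln(\tilde V/\sigma))'$, so the flow preserves the measure
\begin{equation}
\frac{\tilde V}{\sigma}\,du\,dv\,db\ \propto\ \sigma^{3/n-1}e^{3(n+4)u/(2n)}\,du\,dv\,db .
\end{equation}
This measure is finite on $\{u\leq j\}$. Indeed, $u$ is bounded below, and integrating $\sigma^{3/n-1}$ over $v$ gives a constant times $[\sin(b-b_u)\sin(b+b_u)]^{3/n-1/2}$, where $\rho_c\sin^2b_u=W(u)$. The exponent exceeds $-1/2$, so by the Cauchy--Schwarz inequality the integral over $b$ is bounded uniformly in $u$.

Let ${\mathcal C}_j$ be the set of points of ${\mathcal C}\cap\{u\leq j\}$ that return to $\{u\leq j\}$ at infinitely many integer times. The first-return map sends ${\mathcal C}_j$ injectively into itself and preserves a finite measure. It therefore preserves the integral over ${\mathcal C}_j$ of the bounded function $\tilde a$. But it strictly decreases $\tilde a$, so ${\mathcal C}_j$ is null. Every remaining point of ${\mathcal C}$ reaches some ${\mathcal C}_j$ at an integer time, which completes the proof. \hfill$\Box$

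\begin{remark}
The value $8\alpha\rho_c=1$ already appears in \cite{aho14}, where it separates bounded from unbounded vacuum phase spaces, both free of singularities. The phantom fluid drives $F$ to infinity through the unbounded one. By (\ref{EQ}), the limiting value of $E$ is at most $W_0/(1-q)$. For large $\alpha\rho_c$ the holonomy corrections thus remain small while the physical curvature diverges.
\end{remark}

\begin{remark}
The first assertion of (c) extends to any polynomial $f$ of degree $m\geq2$ with $f(0)=0$, $f_R(0)=1$ and $f_{RR}>0$. In this case $W\geq0$ and $2W+W_u=r/(2F)\leq\mu/2$, where $\mu=\sup_{F>0}r(F)/F<\infty$. If $\rho_c\geq4(n+4)\mu$, the final bound in (\ref{Jineq}) still holds, and so do (\ref{hlow}) and $\tilde a\to\infty$. The bound $\sigma\leq\rho_c$ gives $F\geq\mathrm{const}\cdot\tilde a^{2n/(n+4)}$, and $FW\geq\mathrm{const}\cdot F^{1/(m-1)}$ for large $F$. Hence $\int dt=\int d\ln\tilde a/(h\sqrt F)$ converges, and $F$ diverges at a finite cosmic time.
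\end{remark}

\vspace{0.5cm}

\noindent{\it 4.- Holonomy corrections in the Jordan frame}---
In this section $f$ is any smooth function on an open interval such that $f(0)=0$, $f_R(0)=1$, $f_{RR}>0$, and $f_R$ takes every value in $[0,\infty)$. Then $U$ is smooth, non-negative and strictly convex on $[0,\infty)$, with $U(1)=r(1)=0$. We define $z_0>0$ by
\begin{equation}
z_0^2=\sup_{0\leq F<1}\frac{-r(F)}{6(1-F)}<\infty .
\end{equation}
For the model (\ref{quad}), $z_0^2=1/(12\alpha)$.

With $V=a^3$, the effective Hamiltonian \cite{zam13,amz13,c18}, including the fluid, is
\begin{equation}
{\mathcal H}_J=2Sp_F+\frac{Fp_F^2}{3V}+V\left(\tfrac12U+\rho\right).
\end{equation}
Put $z=-p_F/(3V)$, $c=\cos b$ and $\varrho=\rho+U/2$. Hamilton's equations are
\begin{gather}
H=cz,\qquad \dot\rho=ncz\rho,\qquad\dot F=2S-2Fz,\qquad\dot z=(1-3c)z^2+\frac r6,\label{J1}\\
\dot B=-\frac32Fz^2+\frac U4+\frac{n+3}6\,\rho,\label{J2}
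\end{gather}
and the constraint is
\begin{equation}\label{J3}
6Sz=3Fz^2+\varrho\quad\Longrightarrow\quad\tfrac34\dot F^2+F\varrho=\rho_c\sin^2b .
\end{equation}
For $F\geq0$ the constraint forces $Sz>0$. We work on the branch $F>0$, $z>0$, $0<b<\pi$, which contains the classical expanding universe at small $b$. The other branch is its time reversal. Our branch is forward invariant, since $\dot F=2S>0$ at $F=0$. By (\ref{J3}), $F$ is bounded on it, and so are $U$ and $r$. Moreover,
\begin{equation}\label{Jb}
Fz<2S,\qquad\rho<6\Lambda z .
\end{equation}
A solution can therefore be continued as long as $z$ stays bounded. Its fate is decided by the quantity
\begin{equation}
Y=\Big(\frac{2\rho}{3z_0^2}\Big)^{3/n}\frac z{2z_0}\,e^{-(1-F)_+^2},\qquad(1-F)_+\equiv\max(1-F,0).
\end{equation}

\begin{theorem}\label{thJ}
Let $f$ be as above, $\omega<-1$ and $\rho_c>0$. On this branch the following hold.
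\begin{enumerate}
\item[(a)] Every singular solution ends in a big rip with $F\to0$, $\cos b\to1/(n+3)$ and
\begin{equation}\label{ripJ}
H\sim\frac1{n(t_s-t)},\qquad\rho\sim\frac{18\Lambda\sqrt{(n+2)(n+4)}}{n(n+6)\,(t_s-t)} .
\end{equation}
\item[(b)] A solution is singular if and only if $Y>1$ at some instant. The singular solutions form a non-empty open set.
\item[(c)] Let $f=R+\alpha R^2$. If $54\alpha\rho_c\leq1$, no solution with $F>1/3$ at some instant is singular. If $\alpha\rho_c\geq A_n$, where $A_n$ is given in (\ref{An}), every solution that at some instant satisfies
\begin{equation}\label{low}
H>0,\qquad z\leq z_0,\qquad S\leq z_0
\end{equation}
is singular. For $-4/3\leq\omega<-1$ one has $A_n<2\times10^7$.
\end{enumerate}
\end{theorem}

\noindent Condition (\ref{low}) describes an expanding universe below the mass scale of the $R^2$ term. At the present epoch $F\simeq1$ and $S\simeq z\simeq H\ll z_0$.

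\medskip

\noindent{\it Proof of (a).}
If $t_s<\infty$, then $z$ is unbounded. The derivative of $1/z$ is bounded wherever $z\geq1$, so $1/z=O(t_s-t)$. Hence $z\to\infty$, and $F\to0$ by (\ref{Jb}). The new time $\theta=\int z\,dt$ tends to infinity. Introduce
\begin{equation}
\xi=\frac{Fz}{2S}\in(0,1),\qquad\nu=\frac{n\rho}{\varrho}\in(0,n].
\end{equation}
The constraint reads $\varrho=6Sz(1-\xi)$, and (\ref{J1}) and (\ref{J2}) give
\begin{align}
\frac{db}{d\theta}&=\big[(\nu+3)-(\nu+6)\xi\big]\sin b,\label{bth}\\
\frac{d\xi}{d\theta}&=\xi(1-\xi)\Big[\frac1\xi-(\nu+6)c+\frac{rS}{z\varrho}\Big].\label{xth}
\end{align}

We first show that $\rho$ grows exponentially in $\theta$. Let $I(\theta)=\int_0^\theta(1/\xi-1)\,d\theta$, and let $C$ denote constants that depend on the solution. From (\ref{J1}),
\begin{equation}
\frac{d}{d\theta}\ln(VFz)=\frac1\xi-1+\frac r{6z^2}.
\end{equation}
The last term is integrable, since $\int|r|z^{-2}d\theta=\int|r|z^{-1}dt<\infty$. As $VFz<2\Lambda V\sin b$, we obtain
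\begin{equation}\label{I1}
I\leq\ln V+\ln\sin b+C .
\end{equation}
On the other hand, (\ref{bth}) gives
\begin{equation}
\frac d{d\theta}\ln\tan\frac b2=-3+(\nu+6)(1-\xi)\leq-3+(n+6)\Big(\frac1\xi-1\Big).
\end{equation}
Since $\sin b\leq2\tan(b/2)$, it follows that $\ln\sin b\leq-3\theta+(n+6)I+C$. We insert this in (\ref{I1}), and then use $I\leq\ln V+C$, to get
\begin{equation}
3\theta\leq\ln V+(n+5)I+C\leq(n+6)\ln V+C .
\end{equation}
Thus $\rho=\rho_0V^{n/3}$ grows at least exponentially, and $\int d\theta/\rho<\infty$.

Now put $c_*=1/(n+3)$, $\xi_*=(n+3)/(n+6)$ and
\begin{equation}
\Psi=\int_{c_*}^c\frac{s-c_*}{1-s^2}\,ds+\int_{\xi_*}^\xi\frac{s-\xi_*}{s(1-s)}\,ds .
\end{equation}
This function is non-negative and tends to infinity at the boundary of $(-1,1)\times(0,1)$. Both $n-\nu$ and $rS/(z\varrho)$ are $O(1/\rho)$, so (\ref{bth}) and (\ref{xth}) give
\begin{align}
\frac{d\Psi}{d\theta}&=(n+6)(c-c_*)(\xi-\xi_*)+(\xi-\xi_*)\Big(\frac1\xi-(n+6)c\Big)+O(1/\rho)\nonumber\\
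&=-\frac{(\xi-\xi_*)^2}{\xi\,\xi_*}+O(1/\rho).
\end{align}
Therefore $(c,\xi)$ stays in a compact subset of the rectangle, and $\int(\xi-\xi_*)^2d\theta<\infty$. The $\theta$-derivatives of $c$ and $\xi$ are bounded, so $\xi\to\xi_*$. Then
\begin{equation}
\frac{d\xi}{d\theta}=\xi_*(1-\xi_*)(n+6)(c_*-c)+o(1).
\end{equation}
Since $c$ is Lipschitz in $\theta$ and $\xi$ converges, we must have $c\to c_*$.

Finally, $d(1/z)/dt\to3c_*-1=-n/(n+3)$, so $z\sim(n+3)/(n(t_s-t))$. Substituting in $H=cz$ and $\rho=6Sz(1-\xi)-U/2$ gives (\ref{ripJ}). \hfill$\Box$

\medskip

\noindent{\it Proof of (b).}
Equations (\ref{J1}) imply
\begin{equation}
\frac{\dot Y}Y=z+\frac r{6z}+2(1-F)_+\dot F .
\end{equation}
For $F\geq1$ this is at least $z$. For $F<1$ we use $r/6\geq-z_0^2(1-F)$, $F(1-F)\leq1/4$ and $\dot F=\varrho/(3z)-Fz\geq\rho/(3z)-Fz$, and find
\begin{equation}
\frac{\dot Y}Y\geq\frac z2+\frac{1-F}z\Big(\frac{2\rho}3-z_0^2\Big).
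\end{equation}
If $Y>1$, then $2\rho/3>z_0^2$ or $z>2z_0$. In either case $\dot Y\geq zY/4$, so the condition $Y>1$ persists. By (\ref{Jb}), $Y\leq\mathrm{const}\cdot z^{1+3/n}$. Hence $\dot Y\geq\mathrm{const}\cdot Y^{1+n/(n+3)}$, which forces $t_s<\infty$. Conversely, $Y\to\infty$ along every singular solution, by (a).

The condition is open. It is satisfied by the data $b=\pi/2$, $F=\Lambda/z$, $\rho=3\Lambda z-U/2$ when $z$ is large. \hfill$\Box$

\medskip

\noindent{\it Proof of (c).}
If $54\alpha\rho_c\leq1$, then (\ref{J3}) gives $F(F-1)^2<8\alpha\rho_c\leq4/27$. This excludes the value $F=1/3$. A solution with $F>1/3$ therefore keeps this property, and $z<6\Lambda$ for all time.

For the second assertion we rescale so that $z_0=1$. That is, $z$, $S$, $B$, $\Lambda$ and $1/t$ are measured in units of $z_0$, and $\rho$ in units of $z_0^2$. With $x=F-1>-1$ we then have $U=3x^2$ and $r=6x$, while $\Lambda$ takes the value $2\sqrt{\alpha\rho_c}$. Put $D=x-2z^2$ and $\epsilon=1-c$, and define
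\begin{align}
\Theta&=S-\frac{xz}2=\frac z2+\frac{\rho}{6z}+\frac{x^2}{4z},\\
M&=\Theta-xz+z^3=\frac z2+\frac\rho{6z}+\frac{D^2}{4z},
\end{align}
where we have used the constraint. In the classical limit $M$ is proportional to the mechanical energy employed in \cite{h12}. From (\ref{J1})--(\ref{J3}),
\begin{gather}
\dot z=D+3\epsilon z^2,\qquad\dot x=2M-2z+zD,\label{xz}\\
\dot\Theta=\frac{(n+3)c-1}6\,\rho-z^2+\frac32\epsilon z^2-\frac34\epsilon x^2 .
\end{gather}
For $T=\Theta+M$ we have $\dot T=2\dot\Theta-z\dot x+(z^2-D)\dot z$, that is,
\begin{equation}
\dot T=\frac{(n+3)c-2}3\,\rho-(1-3\epsilon)z^2-\frac32(1+\epsilon)D^2-9\epsilon Dz^2-3\epsilon z^4 .
\end{equation}
As long as $\epsilon\leq1/9$, we have $9\epsilon|D|z^2\leq\frac34D^2+3\epsilon z^4$. Also $|zD|\leq\frac34D^2+\frac13z^2$. Together with (\ref{xz}), these bounds show that $\Phi=T-x$ satisfies
\begin{equation}\label{Phi}
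\dot\Phi\leq\frac{n+1}3\,\rho-2M+2z-\frac{z^2}3 .
\end{equation}

Suppose that a solution satisfying (\ref{low}) at $t=0$ is not singular. By (b), $Y\leq1$ at all times, so $(2\rho/3)^{3/n}z\leq2e$. Since $z\geq\rho/(6M)$ and $8e<22$, this gives $\rho\leq\frac32(22M)^{n/(n+3)}$. Define
\begin{equation}\label{An}
\begin{gathered}
C_n=\max_{s\geq0}\Big[\frac{n+1}2(22s)^{n/(n+3)}-s\Big],\qquad z_n=3+\sqrt{9+3C_n},\\
T_n=3(C_n+3)+2z_n^3,\qquad A_n=36(T_n+1)^2 .
\end{gathered}
\end{equation}
Then (\ref{Phi}) gives $\dot\Phi\leq C_n-M+2z-z^2/3$, which is negative if $M>C_n+3$ or $z>z_n$. Because $|Dz|\leq M+z^3$, we have $T=2M+Dz+z^3\leq3M+2z^3$. Hence $\dot\Phi<0$ whenever $T>T_n$, and in particular whenever $\Phi>T_n+1$. Initially $\Theta\leq3/2$, $M\leq7/2$ and $\Phi\leq6$. It follows that $\Phi\leq T_n+1$ as long as $\epsilon\leq1/9$.

This bound controls $S$. First,
\begin{equation}
T\geq\frac{(D+z^2)^2}{2z}+\frac{z^3}2\geq\frac{z^3}2,\qquad x^2\leq4z\Theta\leq4zT .
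\end{equation}
Thus $x\leq\frac94T^{2/3}$, and $\Phi\geq T/2$ when $T\geq100$. Since $T_n>100$, we conclude that $T\leq2(T_n+1)$ and
\begin{equation}
S=\Theta+\frac{xz}2\leq T+\sqrt{z^3T}\leq(1+\sqrt2)\,T\leq5(T_n+1).
\end{equation}
The hypothesis $\alpha\rho_c\geq A_n$ means $\Lambda\geq12(T_n+1)$, so $\sin b\leq5/12$. Initially $c>0$ and $\sin b\leq1/\Lambda$, so $\epsilon<1/9$. The value $\epsilon=1/9$ corresponds to $\sin b=\sqrt{17}/9>5/12$, and is therefore never reached.

We have shown that $c>8/9$ for all $t\geq0$. But then (\ref{J1}) and (\ref{Jb}) give $\dot\rho\geq4n\rho^2/(27\Lambda)$, so $\rho$ diverges at a finite time. This contradiction proves that the solution is singular.

For $n\leq1$ we have $C_n\leq\max\{1,\max_s[(22s)^{1/4}-s]\}<4/3$. Hence $T_n<590$ and $A_n<2\times10^7$. \hfill$\Box$

\begin{remark}
The rip (\ref{ripJ}) is caused by the holonomy corrections themselves. By (\ref{J1}), $z$ can blow up when $\cos b<1/3$, while $H>0$ requires $\cos b>0$. The attractor $\cos b=1/(3|\omega|)$ lies in this window precisely because $\omega<-1$. The constraint bounds $F\rho$ instead of $\rho$, and is evaded because $F\to0$.
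\end{remark}

\vspace{0.5cm}

\noindent{\it 5.- Conclusions}---
We have answered the question left open in \cite{h12} for the two standard ways of combining holonomy corrections with $R+\alpha R^2$ gravity. Although holonomy corrections remove the big rip from Einstein cosmology, the $R^2$ term brings it back. In the Einstein frame this happens exactly when $8\alpha\rho_c>1$, and the rip has the same Hubble rate as in the uncorrected $R^2$ theory. In the Jordan frame a stable rip exists for every $\rho_c$ and every $f$ in our class, and its Hubble rate is half that of Einstein cosmology. No other finite-time future singularity occurs in the phase spaces considered. The value $\alpha\rho_c\sim10^{11}$ of Starobinsky inflation exceeds by several orders of magnitude the thresholds of Theorems \ref{thE}(c) and \ref{thJ}(c) for $-4/3\leq\omega<-1$.

These results concern the effective equations with a single fluid, and do not decide what happens in the underlying quantum theory. The constants $2(n+4)$ and $A_n$ are sufficient, and we do not claim that they are optimal. In the Jordan frame we have not determined which low-energy solutions meet the criterion $Y>1$ in the intermediate range $1/54<\alpha\rho_c<A_n$.

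\begin{thebibliography}{99}
\bibitem{r98} A.~G.~Riess et al., Astron. J. {\bf116}, 1009 (1998).
\bibitem{p99} S.~Perlmutter et al., Astrophys. J. {\bf517}, 565 (1999).
\bibitem{ckw03} R.~R.~Caldwell, M.~Kamionkowski and N.~N.~Weinberg, Phys. Rev. Lett. {\bf91}, 071301 (2003).
\bibitem{rev23} J.~de Haro, S.~Nojiri, S.~D.~Odintsov, V.~K.~Oikonomou and S.~Pan, {\it Finite-time cosmological singularities and the possible fate of the Universe}, arXiv:2309.07465.
\bibitem{sst06} M.~Sami, P.~Singh and S.~Tsujikawa, Phys. Rev. D {\bf74}, 043514 (2006), arXiv:gr-qc/0605113.
\bibitem{bho13} K.~Bamba, J.~de Haro and S.~D.~Odintsov, {\it Future singularities and teleparallelism in loop quantum cosmology}, arXiv:1211.2968.
\bibitem{s09} P.~Singh, Class. Quantum Grav. {\bf26}, 125005 (2009).
\bibitem{h12} J.~de Haro, {\it Future singularity avoidance in phantom dark energy models}, arXiv:1204.5604.
\bibitem{c17} E.~D.~Carlson, P.~R.~Anderson, J.~R.~Einhorn, B.~Hicks and A.~J.~Lundeen, Phys. Rev. D {\bf95}, 044012 (2017), arXiv:1607.01699.
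\bibitem{amz13} M.~Artymowski, Y.~Ma and X.~Zhang, Phys. Rev. D {\bf88}, 104010 (2013), arXiv:1309.3045.
\bibitem{aho14} J.~Amor\'os, J.~de Haro and S.~D.~Odintsov, Phys. Rev. D {\bf89}, 104010 (2014), arXiv:1402.3071.
\bibitem{zm11} X.~Zhang and Y.~Ma, Phys. Rev. Lett. {\bf106}, 171301 (2011).
\bibitem{zam13} X.~Zhang, M.~Artymowski and Y.~Ma, Phys. Rev. D {\bf87}, 084024 (2013), arXiv:1211.4183.
\bibitem{c18} L.~Chen, {\it The effective dynamics of loop quantum $R^2$ cosmology}, arXiv:1811.08235.
\bibitem{perko} L.~Perko, {\it Differential Equations and Dynamical Systems}, 3rd ed., Springer (2001), Chapter 3.
\bibitem{shub} M.~Shub, {\it Global Stability of Dynamical Systems}, Springer (1987), Theorem III.7.
\end{thebibliography}

\end{document}
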